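\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\what}{\widehat}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Polynomial identities on twilled algebras\\
and\\
Rota-Baxter type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize \textbf{MSC (2020)}: 16R10, 16R50, 17B01, 17B38, 17C05.}\\
{\footnotesize \textbf{Keywords}: polynomial identities, twilled algebras,
Jordan algebras, Rota-Baxter operators, Nijenhuis operators.}

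\begin{abstract}
K\c{e}pczyk proved that an associative ring which is a sum of two PI
subrings is PI. We will prove the same theorem for all Jordan algebras
in characteristic not $2$. We will also prove it for commutator Lie
algebras of associative algebras, for Lie algebras of skew elements
(in characteristic not $2$), and for an arbitrary Lie algebra when one
summand acts nilpotently up to finite codimension. In the associative
case one summand may be a mere subspace, so that quasi-twilled algebras
are covered. As an application, we will show that on these algebras the
PI property is invariant under Rota-Baxter deformations of nonzero weight.
\end{abstract}

\section{Introduction.}

An algebra is called \emph{twilled} if it is the direct sum of two
subalgebras. Drinfeld doubles are the classical examples. In \cite{U},
Uchino developed the theory of twisting for associative twilled
algebras, and for \emph{quasi-twilled} algebras, in which only one
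summand is a subalgebra. Rota-Baxter type operators appear there as
the twistings which produce a new twilled decomposition.

A basic question about such a decomposition is how much of the total
algebra is controlled by the summands. We consider this question for
polynomial identities, without assuming that the sum is direct.
\begin{quote}
If an algebra is the sum of two subalgebras satisfying polynomial
identities (PI subalgebras), is it PI?
\end{quote}
We recall what is known. For associative rings, Kegel \cite{Ke} treated
two nilpotent summands, and Bahturin and Giambruno \cite{BG} treated two
commutative ones. The general question was posed by Beidar and Mikhalev
\cite{BM}. K\c{e}pczyk and Puczy\l owski settled the cases where one
summand is nil of bounded index \cite{KP1} or is a one-sided ideal
\cite{KP2}. Further cases are in \cite{FGL,KLP}. Finally K\c{e}pczyk
\cite{Kp} answered the question in the affirmative. The number two is
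essential, since every associative algebra embeds in a sum of three
nilpotent subalgebras (Bokut' \cite{Bo}).

Much less is known for other kinds of algebras. Work on Lie algebras has
concentrated on two nilpotent summands, mostly in finite dimension
(see \cite{Zu} and the survey in \cite{KLP}). Fagundes and Koshlukov
\cite{FK} point out that no Lie analogue of K\c{e}pczyk's theorem is
known. We know of no Jordan analogue either.
\medskip\\
\indent
The aim of this note is to prove the following four results.
In (B) and (C) the characteristic is not $2$.
\begin{description}
\item[(A)] If an associative algebra is the sum of a PI \emph{Lie}
subalgebra and a \emph{subspace} on which a nonzero multilinear
polynomial vanishes, then it is PI. It is even enough that the sum
contains all commutators (Theorem \ref{assoc}).
\item[(B)] If the Lie algebra of skew elements of an algebra with
involution is a sum of two PI subalgebras, then it is PI
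(Corollary \ref{skew}).
\item[(C)] Every Jordan algebra which is a sum of two PI subalgebras
is PI (Theorem \ref{jordan}).
\item[(D)] If a Lie algebra has a PI subalgebra $\mathfrak a$ and a
subspace $\mathfrak n$ acting nilpotently on it, and if
$\mathfrak a+\mathfrak n$ has finite codimension, then it is PI
(Corollary \ref{lienil}).
\end{description}
Statement (C) answers the question for Jordan algebras. Statement (A)
contains K\c{e}pczyk's theorem for algebras over a field and extends it
to quasi-twilled algebras. Together, (A) and (B) answer the question for
Lie algebras of general linear, orthogonal, symplectic and unitary type
over arbitrary associative coordinate algebras, with no restriction on
the two PI summands. \emph{We do not settle the question for arbitrary
Lie algebras}; (D) is what we can prove in that generality.
\medskip\\
\indent
The method is as follows. A decomposition gives a projection onto a
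summand. The multilinear operations in $n$ variables built from the
product and this projection span a space of dimension at most $c^{n}n!$.
So the projection may be used freely, at only an exponential cost.
On the other hand, a product of $m$ consecutive factors from a PI
summand saves a factor which is more than exponential in $m$. To find
an identity, it is therefore enough to rewrite products of $m$ copies of
a fixed polynomial so that they contain about $m/2$ consecutive factors
from a PI summand.

Proving identities by counting dimensions goes back to Regev \cite{Re},
and was applied to sums by Felzenszwalb, Giambruno and Leal \cite{FGL}.
The saving just mentioned is the estimate of Grishkov and Razmyslov
\cite{Gr,Ra}. Passing to a one-sided ideal which contains one summand,
and arguing by induction on the degree of an identity, are devices
familiar from the work of K\c{e}pczyk and Puczy\l owski. We claim no
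novelty for the case of two associative subalgebras.

In Section 2, we will set up the counting. In Sections 3 and 4, we will
prove (A) and (D). In Section 5, we will prove (B) and (C), using
theorems of Amitsur and Zelmanov. In Section 6, we will give an
application to Rota-Baxter operators and Nijenhuis operators.

\section{Word calculus.}

All algebras are over a field $\K$ and need not be unital.
For an associative algebra $T$ we put $T^{1}:=\K\oplus T$.
A product of subspaces means the span of the products.

\subsection{Closed subspaces.}

We fix a sign $\e=\pm1$ and put
$$
\langle x,y\rangle:=xy+\e yx .
$$
A subspace $A$ of an associative algebra is called \emph{closed} if
$\langle A,A\rangle\subset A$. Thus the closed subspaces are the Lie
subalgebras ($\e=-1$) or the Jordan subalgebras ($\e=1$). An associative
subalgebra is closed for both signs.

A subspace \emph{satisfies an identity} (of degree $d$) if some nonzero
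multilinear associative polynomial (of degree $d$) vanishes on it.
A Lie or Jordan algebra is called PI if it satisfies a multilinear
identity whose expansion in the free associative algebra is nonzero.
These are the usual definitions; for Jordan algebras such an identity is
called \emph{essential}. By linearization, one may drop the word
``multilinear'' in the last definition.

In this subsection, a word is a sequence of distinct letters from a
totally ordered set. Words in the same letters are compared
lexicographically. A nonempty word is \emph{regular} if its first letter
is its greatest one. A word is \emph{$p$-divisible} if it has a factor
$w_{1}\cdots w_{p}$, where the $w_{i}$ are regular and their first
letters decrease. Let $c_{p}(m)$ be the number of orderings of $m$
letters which are not $p$-divisible. The next two lemmas are known for
Lie algebras (\cite{Gr,Ra}, see also \cite{Pe}). We give the proofs,
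since we need them for both signs.

\begin{lemma}\label{entire}
For each $p$, we have $(c_{p}(m)/m!)^{1/m}\to0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
We show that $E_{p}(z):=\sum_{m}c_{p}(m)z^{m}/m!$ is entire.
We have $E_{1}=1$. Cutting a word before each left-to-right maximum
writes it as a product of regular words with increasing first letters.
The word is determined by the set of these factors. Let $xv$ be such a
factor, with first letter $x$. If $v=v'w_{2}\cdots w_{p}v''$ is
$(p-1)$-divisible, then $(xv')w_{2}\cdots w_{p}$ shows that the word is
$p$-divisible. Hence the coefficients of $E_{p}$ are at most those of
$\exp\int_{0}^{z}E_{p-1}$.
\end{proof}

\begin{lemma}\label{span}
Let $A$ be a closed subspace satisfying an identity of degree $p$.
For $a_{1},\dots,a_{m}\in A$, the $m!$ products
$a_{\sigma(1)}\cdots a_{\sigma(m)}$ span a space of dimension at most
$c_{p}(m)$. Moreover, $A$ is PI as a Lie or Jordan algebra.
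\end{lemma}
\begin{proof}
For a regular word $w$ we define a polynomial $[w]$. If $w$ is a letter,
then $[w]:=w$. Otherwise write $w=uv$, where $v$ begins at the second
greatest letter, and put $[w]:=\langle[u],[v]\rangle$. By induction,
$[w]$ is $w$ plus a combination of smaller words. Its values on $A$ lie
in $A$.

We may assume that $x_{1}\cdots x_{p}$ has coefficient $1$ in the
identity $f$ of $A$. If $w_{1},\dots,w_{p}$ are regular with decreasing
first letters, then $f([w_{1}],\dots,[w_{p}])$ is $w_{1}\cdots w_{p}$
plus a combination of smaller words, and it vanishes on $A$. So, modulo
the identities of $A$, every word is a combination of words which are
not $p$-divisible. This gives the first assertion.

The $(m-1)!$ polynomials $[w]$ in $m$ given letters are linearly
independent, and $c_{p}(m)<(m-1)!$ for large $m$. Hence a nonzero
combination of them vanishes on $A$.
\end{proof}

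\subsection{Terms and Lift.}

Let $T$ be an associative algebra, $X\subset T$ a subspace, and
$\pi_{1},\dots,\pi_{s}:T\to T$ pairwise orthogonal linear projections.
We define \emph{terms} recursively. Each variable $x_{i}$,
$i\in\mathbb N$, is a term. The product of two terms with no common
variable is a term. If $t$ is a variable or a product, then $\pi_{j}(t)$
is a term.

A term whose variables are indexed by a finite set $S$ defines a
multilinear map $X^{S}\to T$. Let $\what T(S)$ be the span of these maps,
and put
$$
\what T:=\bigoplus_{S\neq\emptyset}\what T(S).
$$
We multiply elements of $\what T(S)$ and $\what T(S')$ pointwise if
$S\cap S'=\emptyset$, and we declare the product to be zero otherwise.
Then $\what T$ is an associative algebra on which the $\pi_{j}$ act.
A term in $n$ variables is a planar binary tree with labeled leaves,
each of whose $2n-1$ vertices carries at most one projection. Hence
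\begin{equation}\label{dim}
\dim\what T(S)\le c^{|S|}\,|S|!,\qquad c:=4(s+1)^{2}.
\end{equation}

For a subspace $Y\subset T$, the \emph{lift} $\what Y\subset\what T$ is
the span of the homogeneous elements whose values lie in $Y$.
The following facts are checked on homogeneous elements.
\begin{itemize}
\item If $Y$ is closed, or satisfies a given multilinear identity, then
the same is true of $\what Y$.
\item If $Y=A+B$, $\pi_{j}Y\subset A$ and $(1-\pi_{j})Y\subset B$, then
$\what Y=\what A+\what B$.
\item A multilinear polynomial $h$ vanishes on $X$ if and only if
$h(x_{1},\dots,x_{n})=0$ in $\what T$.
\end{itemize}
For any subspaces $A,B\subset T$ there is a projection $\pi$ of $T$ onto
$A$ such that $(1-\pi)(A+B)\subset B$: take one which kills a complement
of $A\cap B$ in $B$. We call it \emph{adapted} to $(A,B)$.

The permutations of $\mathbb N$ act on $\what T$. We call a subspace
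\emph{invariant} if it is homogeneous and stable under this action.
Lifts are invariant. So are sums, products and intersections of
invariant subspaces, and the span $h(Y)$ of the values of a multilinear
polynomial $h$ on an invariant subspace $Y$.

\subsection{A criterion.}

Let $K$ be an invariant ideal of $\what T$.

\begin{definition}
A sequence $(V_{m})_{m\ge2}$ of homogeneous subspaces of $\what T$ is
called \textbf{negligible modulo $K$}, if there are $C>0$ and
$\delta_{m}\ge0$ with $\delta_{m}^{1/m}\to0$ such that, for all $m$ and
$n$, the image of $V_{m}(\{1,\dots,n\})$ in $\what T/K$ has dimension at
most $\delta_{m}C^{n}n!$.
\end{definition}
The sum of two negligible sequences is negligible.

\begin{lemma}\label{runs}
Let $Y\subset\what T$ be an invariant closed subspace which satisfies an
identity modulo $K$. Then
$V_{m}:=\what T^{1}Y^{\lfloor m/2\rfloor}\what T^{1}$ is negligible
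modulo $K$.
\end{lemma}
\begin{proof}
Put $l:=\lfloor m/2\rfloor$, and fix homogeneous bases of $Y$ and
$\what T^{1}$. The space $V_{m}(\{1,\dots,n\})$ is spanned by the
products $e\,y_{1}\cdots y_{l}\,e'$ of basis elements whose sets of
variables partition $\{1,\dots,n\}$. There are $\binom{n+1}{l+1}\le4^{n}$
choices for the sizes of these sets. By (\ref{dim}), each choice gives
at most $c^{n}n!$ products. The products fall into classes of size $l!$,
whose members differ only in the order of the $y_{i}$. By Lemma
\ref{span}, each class spans at most $c_{p}(l)$ dimensions modulo $K$,
where $p$ is the degree of the identity. By Lemma \ref{entire}, we can
take $C=4c$ and $\delta_{m}=c_{p}(l)/l!$.
\end{proof}

Let $h$ be a multilinear polynomial of degree $\nu$. For $|S|=\nu$, we
denote by $h_{S}\in\what T(S)$ its value at the variables indexed by $S$,
taken in increasing order. We denote by $h^{[m]}$ the span of the
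products $h_{S_{1}}\cdots h_{S_{m}}$. A product of polynomials always
means their product in disjoint variables.

\begin{proposition}\label{crit}
Let $h\neq0$ be multilinear. Assume that $h^{[m]}\subset V_{m}+K$ for
all $m\ge 2$, where $(V_{m})$ is negligible modulo $K$. Then there is a
multilinear $f\neq0$ such that $f_{S}\in K$ for all $S$. In particular,
if $K=0$, then $X$ satisfies an identity.
\end{proposition}
\begin{proof}
Put $n:=m\nu$. There are $n!/(\nu!)^{m}$ ordered partitions
$(S_{1},\dots,S_{m})$ of $\{1,\dots,n\}$ into sets of size $\nu$.
In the free associative algebra, the corresponding products of copies of
$h$ have no common monomials, so they are linearly independent. For
large $m$ we have $\delta_{m}C^{m\nu}<(\nu!)^{-m}$. Hence some nonzero
combination $f$ of these products has $f(x_{1},\dots,x_{n})\in K$.
Since $K$ is invariant, $f_{S}\in K$ for all $S$.
\end{proof}

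\section{Quasi-twilled algebras.}

Let $g$ be a nonzero multilinear polynomial of degree $d\ge2$. After
renaming the variables, we can write
\begin{equation}\label{split}
g=x_{1}g_{1}(x_{2},\dots,x_{d})+\sum_{j=2}^{d}x_{j}g_{j},
\qquad g_{1}\neq0 .
\end{equation}
If $g$ vanishes on a subspace $B$, then, for $b,b_{2},\dots,b_{d}\in B$,
\begin{equation}\label{short}
b\,g_{1}(b_{2},\dots,b_{d})=
-\sum_{j=2}^{d}b_{j}\,g_{j}(b,b_{2},\dots,b_{j-1},b_{j+1},\dots,b_{d}).
\end{equation}

\begin{theorem}\label{assoc}
Let $T$ be an associative algebra, let $A$ be a closed subspace and let
$B$ be any subspace. If $A$ and $B$ satisfy identities and
$[T,T]\subset A+B$, then $T$ is PI.
\end{theorem}
\begin{proof}
We use induction on the degree $d$ of the identity $g$ of $B$.
If $d=1$, then $B=0$, and we substitute commutators into the identity
of $A$.

Let $d\ge2$. We form $\what T$ with $X=T$ and with a projection adapted
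to $(A,B)$. Then $[\what T,\what T]\subset\what A+\what B$. We put
$$
\rho:=\what A\,\what T^{1},\qquad B':=\what B\cap\rho,\qquad
K:=\what T^{1}\rho\,g_{1}(B')\,\what T^{1}.
$$
These subspaces are invariant, $\rho$ is a right ideal containing
$\what A$, and $K$ is an ideal.

\emph{Step 1. $K\subset\rho$.} Since $wr=[w,r]+rw$, we have
$\what T^{1}\rho\subset\what B+\rho$. By (\ref{short}),
$\what B\,g_{1}(B')\subset B'\what T^{1}\subset\rho$. The claim follows.

\emph{Step 2. $\rho$ satisfies an identity modulo $K$.} We have
$$
[\rho,\rho]\subset(\what A+\what B)\cap\rho=\what A+B'.
$$
The set $J:=\{t\in\rho\mid\rho t\subset K\}$ is an ideal of the algebra
$\rho$, and it contains $g_{1}(B')$. So the image of $B'$ in $\rho/J$
satisfies an identity of degree $d-1$. By induction, $\rho/J$ satisfies
an identity $f_{0}$. Then $x_{0}f_{0}$ vanishes on $\rho$ modulo $K$.

\emph{Step 3.} Put $h:=g([x_{1},x_{2}],\dots,[x_{2d-1},x_{2d}])$.
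The ideal $\what T^{1}\rho$ contains $\what A$, so every commutator is
congruent modulo this ideal to an element of $\what B$. Hence
$h_{S}\in\what T^{1}\rho$, and $h^{[m]}\subset\what T^{1}\rho^{m}$.
By Step 2, Lemma \ref{runs} and Proposition \ref{crit}, there is a
multilinear $f\neq0$ with $f_{S}\in K$ for all $S$.

\emph{Step 4.} By Step 1,
$K^{m}\subset\what A\,\what T^{1}K^{m-1}=\what AK^{m-1}$ for $m\ge2$.
Therefore
$$
f^{[m]}\subset K^{m}\subset\what A^{m}\what T^{1}.
$$
We apply Lemma \ref{runs} and Proposition \ref{crit} with $Y=\what A$
and with the zero ideal, and obtain an identity of $T$.
\end{proof}

\begin{corollary}
Let $T=A_{1}\oplus A_{2}$ be a quasi-twilled algebra, that is, an
associative algebra in which $A_{2}$ is a subalgebra and $A_{1}$ is a
complementary subspace. Then $T$ is PI if and only if $A_{1}$ and
$A_{2}$ satisfy identities.
\end{corollary}

\begin{corollary}\label{gl}
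Let $T$ be an associative algebra, and let $\g$ be a subspace with
$[T,T]\subset\g\subset T$. If the Lie algebra $\g$ is a sum of two PI
Lie subalgebras, then $T$ and $\g$ are PI.
\end{corollary}
\begin{proof}
Use Theorem \ref{assoc} for $T$, and then Lemma \ref{span} for $\g$.
\end{proof}

\section{The cases of a nilpotent summand.}

In this section, we assume nothing about the position of the total space
in its associative envelope. The induction on powers of a nilpotent
summand is modeled on Kegel's argument \cite{Ke}.

\begin{theorem}\label{nil}
Let $A\subset L$ be closed subspaces of an associative algebra $T$, and
let $N\subset L$ be a subspace with $N^{k}=0$. If $A$ satisfies an
identity and $A+N$ has finite codimension in $L$, then $L$ satisfies an
identity.
\end{theorem}
\begin{proof}
After shrinking $N$, we have $L=A\oplus N\oplus W$ with $\dim W<\infty$.
We extend the three projections $\pi_{A},\pi_{N},\pi_{W}$ by zero on a
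complement of $L$, and we form $\what T$ with $X=L$.

The \emph{weight} $\wt(t)$ of a term $t$ is the number of occurrences of
$\pi_{W}$ which are, for some variable, the innermost occurrence of
$\pi_{W}$ enclosing that variable. Let $V_{m}$ be the span of the terms
of weight at least $m/2$.

\emph{Step 1. $(V_{m})$ is negligible.} Write
$\pi_{W}=\sum_{i}\lambda_{i}(\cdot)e_{i}$, where $(e_{i})$ is a basis of
$W$, and substitute this formula into a term of weight $l$ in $n$
variables. A factor $\lambda_{i}(p)$ in which $p$ has no variable is a
number. So the term becomes a linear combination of expressions
$$
\lambda_{i_{1}}(p_{1})\cdots\lambda_{i_{l}}(p_{l})\,p_{0}.
$$
Here the $p_{j}$ are formed from variables and constants $e_{i}$ by
means of products, $\pi_{A}$ and $\pi_{N}$, and each of
$p_{1},\dots,p_{l}$ contains a variable. When the indices of the
variables are erased, such an expression is a string of length $O(n)$ in
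a fixed finite alphabet. There are at most $C^{n}n!$ multilinear
expressions of this form and length. The $l!$ orderings of the scalar
factors are distinct expressions with the same value. So we can take
$\delta_{m}=1/\lceil m/2\rceil!$.

\emph{Step 2. Ordering.} By a \emph{letter} we now mean a variable or a
term $\pi_{A}(t)$, $\pi_{W}(t)$ or $\pi_{N}(t)$. Letters take their
values in $L$. Hence, for a variable $x$ and letters $u,v$,
$$
x=\sum_{\pi}\pi(x),\qquad
uv=-\e vu+\sum_{\pi}\big(\pi(uv)+\e\pi(vu)\big),
$$
where $\pi$ runs over the three projections. By induction on the number
of letters and then on the number of inversions, every product of
letters is a linear combination of ordered products
\begin{equation}\label{ordered}
a_{1}\cdots a_{\alpha}\,w_{1}\cdots w_{\beta}\,n_{1}\cdots n_{\gamma}
\end{equation}
of $A$-, $W$- and $N$-letters. This rewriting leaves every existing
subterm $\pi_{W}(t)$ intact.

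\emph{Step 3.} Put $K_{j}:=\what T^{1}\what N^{j}\what T^{1}$, where
$\what N^{0}:=\K$. We show by induction on $j$ that there is a
multilinear $h\neq0$ with $h_{S}\in K_{j}$ for all $S$. Since $K_{k}=0$,
this will prove the theorem. For $j=0$ we take $h=x_{1}$.

Given $h$ for $j$, put $s:=x_{0}h$. The space $s^{[m]}$ lies in the span
of products
$$
u_{1}t_{1}u_{2}t_{2}\cdots u_{m}t_{m}u_{m+1},
$$
where each $t_{i}$ is a product of $j$ $N$-letters, each $u_{i}$ is a
product of letters, and, for $i\le m$, one of the letters of $u_{i}$ is
a variable $y_{i}$. We claim that, modulo $K_{j+1}$, the product
$u_{1}t_{1}\cdots u_{i}t_{i}$ is a linear combination of products
$Pt_{i}$ with
$$
P=a_{1}\cdots a_{\alpha}w_{1}\cdots w_{\beta},\qquad
\alpha+\wt(P)\ge i .
$$
For $i=0$ we take $P=t_{0}=1$. To pass from $i$ to $i+1$, we rewrite
$w_{1}\cdots w_{\beta}t_{i}u_{i+1}$ in the form (\ref{ordered}). The
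products with $\gamma>0$ fall into $K_{j+1}$ when multiplied by
$t_{i+1}$. In the other products, all occurrences of $\pi_{W}$ counted
in $\wt(P)$ are still counted. If a new $A$-letter appears, then
$\alpha$ increases. If not, then $y_{i+1}$ lies inside a $W$-letter.
The innermost $\pi_{W}$ enclosing $y_{i+1}$ does not occur in $P$, so
the weight increases. This proves the claim.

The case $i=m$ gives
$$
s^{[m]}\subset\what A^{\lfloor m/2\rfloor}\what T^{1}+V_{m}+K_{j+1}.
$$
By Step 1, Lemma \ref{runs} and Proposition \ref{crit}, we obtain the
polynomial for $j+1$.
\end{proof}

\begin{corollary}\label{lienil}
Let $\g$ be a Lie algebra, $\mathfrak a$ a PI subalgebra, and
$\mathfrak n$ a subspace such that $\mathfrak a+\mathfrak n$ has finite
codimension. Then $\g$ is PI in each of the following cases.
\begin{description}
\item[1.] $(\ad\mathfrak n)^{k}\g=0$ for some $k$.
\item[2.] The characteristic is zero, $\mathfrak n$ is a subalgebra, and
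there is $k$ such that $(\ad x)^{k}\g=0$ for all $x\in\mathfrak n$.
\end{description}
\end{corollary}
\begin{proof}
1. We apply Theorem \ref{nil} to $L=\ad\g\subset\mathrm{End}(\g)$.
By Lemma \ref{span}, $\ad\g$ satisfies a nontrivial Lie identity $f$.
Then $\g$ satisfies $[x_{0},f]$.\\
2. The trivial extension of $\mathfrak n$ by the module $\g$ satisfies
the Engel identity $(\ad x)^{2k}=0$. In characteristic zero, every Lie
algebra with an Engel identity is nilpotent (Zelmanov \cite{Z2}).
So we are in case 1.
\end{proof}

\section{Algebras with involution.}

In this section, the characteristic of $\K$ is not $2$.
For an associative algebra $T$ with a $\K$-linear involution $*$, we put
$$
\tau(x):=x+\e x^{*}.
$$
We will use two known theorems.
\medskip\\
\noindent
\textbf{Amitsur's theorem} (\cite{Am}). If $\tau(T)$ satisfies an
identity, then $T$ is PI.
\medskip\\
\noindent
\textbf{Zelmanov's hermitian ideal} (\cite{Z1}, see also \cite{MZ}).
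The free special Jordan algebra of countable rank has a nonzero ideal
$\mathcal H$, stable under substitutions, such that
$y_{1}\cdots y_{n}+y_{n}\cdots y_{1}\in\mathcal H$ for all $n$ and all
$y_{i}\in\mathcal H$.
\medskip\\
\noindent
By linearization, $\mathcal H$ contains a multilinear element $q\neq0$,
which we fix.

\subsection{Admissible subspaces.}

\begin{definition}
A closed subspace $L\subset T$ is called \textbf{admissible}, if it
generates $T$, if $x^{*}=\e x$ for all $x\in L$, and if, in the case
$\e=-1$, it contains $\tau(T)$.
\end{definition}
For $\e=1$ we do not assume that $L$ contains all symmetric elements.
The next lemma is a substitute for this. We put
$L^{\le k}:=\K+L+\dots+L^{k}$.

\begin{lemma}\label{absorb}
Let $L$ be admissible. There is a $*$-stable subalgebra $T_{0}\subset T$
with $\tau(T_{0})\subset L$ which has the following property. For each
$k\ge1$ there is a multilinear polynomial $z\neq0$ such that
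$$
D_{k}\,z(L)\,D_{k}\subset T_{0},\qquad\text{where}\quad
D_{k}:=L^{\le k}\,T_{0}^{1}\,L^{\le k}.
$$
If $T$ and $L$ are lifts, then $T_{0}$ is invariant.
\end{lemma}
\begin{proof}
If $\e=-1$, we take $T_{0}=T$ and $z=x_{1}$. Let $\e=1$. Let $I$ be the
ideal of the Jordan algebra $L$ generated by $q(L)$, and let $T_{0}$ be
the associative subalgebra generated by $I$. The elements of $I$ are
values of elements of $\mathcal H$, so $\tau(T_{0})\subset L$.

Let $x\in L$ and $y\in I$. From $xy=-yx+\langle x,y\rangle$ we get
\begin{equation}\label{move}
L^{\le1}T_{0}^{1}\subset T_{0}^{1}L^{\le1}.
\end{equation}
We also have
$$
xy^{2}=\langle x,y\rangle y-yxy,\qquad
2yxy=\langle y,\langle y,x\rangle\rangle-\langle y^{2},x\rangle\in I .
$$
The space $Q:=\langle I,I\rangle$ is spanned by squares of elements of
$I$, so $L^{\le1}Q\subset T_{0}$. By (\ref{move}) and induction, for
$j\ge2$,
$$
L^{\le j}Q^{j}\subset L^{\le j-1}T_{0}Q^{j-1}
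\subset T_{0}^{1}L^{\le j-1}Q^{j-1}\subset T_{0}.
$$
Hence $D_{k}Q^{2k}\subset T_{0}^{1}L^{\le2k}Q^{2k}\subset T_{0}$.
Applying $*$, we get $Q^{2k}D_{k}\subset T_{0}$. We take for $z$ the
product of $4k$ factors $\langle q,q\rangle$, with all copies of $q$ in
disjoint variables.
\end{proof}

\subsection{Sums of two closed subspaces.}

\begin{theorem}\label{invol}
Let $L$ be admissible and let $L=A+B$, where $A$ and $B$ are closed
subspaces satisfying identities. Then $L$ satisfies an identity.
\end{theorem}
\begin{proof}
We use induction on the degree $d$ of the identity $g$ of $B$.
If $d=1$, then $L=A$. Let $d\ge2$ and write $g$ as in (\ref{split}).

We form $\what T$ with $X=L$ and with a projection $\pi$ adapted to
$(A,B)$. It is generated by the variables and the terms $\pi(t)$, all of
which lie in $\what L$. Hence $*$ acts pointwise on $\what T$, and
$\what L=\what A+\what B$ is admissible. From now on we work in the lift
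and omit the hats. We will often use that
\begin{equation}\label{length}
T(S)\subset L^{\le|S|}.
\end{equation}
We put $\rho:=AT^{1}$, $B':=B\cap\rho$ and $L':=L\cap\rho=A+B'$.
The subspaces $B'$ and $L'$ are closed. We define invariant ideals
$$
K_{0}:=T^{1}L'\,g_{1}(B')\,T^{1},\qquad K:=K_{0}+K_{0}^{*}.
$$
Let $T_{0}$ be as in Lemma \ref{absorb}.

\emph{Step 1. $L'$ satisfies an identity modulo $K$.} Let $T'\subset\rho$
be the subalgebra generated by $L'$. It is $*$-stable. If $\e=-1$, then
$\tau(T')\subset L\cap\rho=L'$. So $L'$ is admissible in $T'$. The set
$$
J:=\{t\in T'\mid T'tT'\subset K\}
$$
is a $*$-stable ideal of $T'$ containing $g_{1}(B')$. By induction, the
image of $L'$ in $T'/J$ satisfies an identity. Multiplying it by a new
variable on each side, we get an identity of $L'$ modulo $K$.

\emph{Step 2. $Y:=T_{0}\cap AT^{1}A$ satisfies an identity modulo $K$.}
The space $Y$ is an invariant $*$-stable subalgebra, and
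$\tau(Y)\subset L\cap\rho=L'$. So the claim follows from Step 1 and
Amitsur's theorem for $Y/(Y\cap K)$.

\emph{Step 3. There is a multilinear $f\neq0$ with $f_{S}\in K$ for all
$S$.} We apply Theorem \ref{nil} in $T/T^{1}A^{2}T^{1}$, with the images
of $B$ and $A$ in the roles of $A$ and $N$. This gives a multilinear
$h\neq0$ with $h_{S}\in T^{1}A^{2}T^{1}$. Let $\mu$ be its degree.
By homogeneity and (\ref{length}),
$h_{S}\in L^{\le\mu}A^{2}L^{\le\mu}$. Take $z$ from Lemma \ref{absorb}
for $k=\mu+1$. Then
$$
(hz)^{[m]}\subset
T^{1}\big(AL^{\le\mu}z(L)L^{\le\mu}A\big)^{m-1}T^{1}
\subset T^{1}Y^{m-1}T^{1}.
$$
The claim follows from Step 2, Lemma \ref{runs} and Proposition
\ref{crit}.

\emph{Step 4.} Let $\nu$ be the degree of $f$. We now take $z$ from
Lemma \ref{absorb} for $k=2\nu$, and we put $D:=D_{2\nu}$ and
$Z:=z(L)+z(L)^{*}$. We have $1\in D$, $D^{*}=D$ and
$DZD\subset T_{0}\subset D$. We claim that
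\begin{equation}\label{gain}
DZK_{0}(S)\subset AD\qquad\text{for }|S|=\nu .
\end{equation}
The space $K_{0}(S)$ is spanned by products
$e\,\ell\,g_{1}(b_{2},\dots,b_{d})\,e'$ of homogeneous elements
$e,e'\in T^{1}$, $\ell\in L'$ and $b_{j}\in B'$, which involve $\nu$
variables in total. Take $v\in DZ$. By (\ref{length}), both $t_{1}:=ve$
and $t:=ve\ell$ lie in $T_{0}$. Hence $\tau(t)=a+b$ for some $a\in A$
and $b\in B$. Since $t^{*}=\e\ell t_{1}^{*}$, this means
$$
t=a+b-\ell t_{1}^{*}.
$$
Writing $g_{1}$ for $g_{1}(b_{2},\dots,b_{d})$ and using (\ref{short}),
we obtain
$$
t\,g_{1}e'=a\,g_{1}e'-\sum_{j=2}^{d}b_{j}\,g_{j}(b,\dots)\,e'
-\ell\,t_{1}^{*}\,g_{1}e'.
$$
The elements $b_{j}$ and $\ell$ are homogeneous elements of $\rho$ in at
most $\nu$ variables, so they lie in $AL^{\le\nu}$. The factors
$g_{1}e'$ and $g_{j}(b,\dots)e'$ lie in $L^{\le2\nu}$, and
$t_{1}^{*}\in T_{0}$. So every summand lies in $AD$, and (\ref{gain}) is
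proved.

Put $P:=\sum_{|S|=\nu}ZK_{0}(S)Z$. From (\ref{gain}), (\ref{length}) and
$DZD\subset D$ we get
$$
DP\subset AD,\qquad DP^{*}\subset D .
$$
By Step 3, $(zfz)^{[m]}\subset(P+P^{*})^{m}$. Consider a product of $m$
factors, each taken from $P$ or from $P^{*}$. If at least $m/2$ of them
are taken from $P$, then the product lies in
$A^{\lfloor m/2\rfloor}T^{1}$, by the two inclusions above. Otherwise the
same is true of its image under $*$. Therefore
$$
(zfz)^{[m]}\subset T^{1}A^{\lfloor m/2\rfloor}T^{1}.
$$
Lemma \ref{runs} and Proposition \ref{crit}, applied with the zero ideal,
give an identity of the original space $L$.
\end{proof}

\begin{corollary}\label{skew}
Let $T$ be an associative algebra with involution, and let $\g$ be its
Lie algebra of skew elements. If $\g$ is a sum of two PI Lie
subalgebras, then $\g$ and $T$ are PI.
\end{corollary}
\begin{proof}
The space $\g$ is admissible in the subalgebra which it generates.
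We use Theorem \ref{invol}, and then Lemma \ref{span} and Amitsur's
theorem.
\end{proof}

\subsection{Jordan algebras.}

We recall two facts from structure theory. A Jordan algebra with no
nonzero nil ideal is nondegenerate, because the McCrimmon radical is nil
(see \cite{Mc}). A prime nondegenerate Jordan algebra is either special
or an Albert ring, that is, a central order in a $27$-dimensional
exceptional simple algebra over a field (Zelmanov \cite{Z1}).

\begin{theorem}\label{jordan}
If a Jordan algebra over a field of characteristic not $2$ is the sum of
two PI subalgebras, then it is PI.
\end{theorem}
\begin{proof}
Let $J=A+B$. Assume first that $J$ is a Jordan subalgebra of an
associative algebra $U$. The map $x\mapsto(x,x)$ embeds $J$ in the
symmetric elements of $U\times U^{op}$, with the exchange involution.
So $J$ is admissible, for $\e=1$, in the subalgebra which it generates.
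The essential identities of $A$ and $B$ expand to nonzero associative
identities. By Theorem \ref{invol} and Lemma \ref{span}, $J$ is PI.

In general, let $F$ be the algebra of all maps $J^{\mathbb N}\to J$, and
let $\xi_{i}\in F$ be the coordinate maps. The algebra $F$ is a sum of
two subalgebras satisfying the identities of $A$ and $B$ respectively.
The same holds for the direct product of all special quotients of $F$.
This product is special. Hence there is an essential identity $f_{1}$
which holds in every special quotient of $F$. Every Albert ring
satisfies
$$
f_{2}:=\sum_{\sigma\in S_{28}}\mathrm{sgn}(\sigma)\,
(\cdots((x_{0}\circ x_{\sigma(1)})\circ x_{\sigma(2)})\cdots)
\circ x_{\sigma(28)},
$$
where $\circ$ is the Jordan product, because $f_{2}$ is alternating in
$28$ variables. It is essential, since the word
$x_{0}x_{1}\cdots x_{28}$ occurs only once in its expansion. We put
$f:=f_{1}\circ f_{2}$, in disjoint variables, and
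$u:=f(\xi_{1},\dots,\xi_{n})\in F$.

Suppose that $u$ is not nilpotent. Let $M$ be an ideal of $F$ which is
maximal among those containing no power of $u$. Every nonzero ideal of
$F/M$ contains a power of the image of $u$, and no such power is zero.
So $F/M$ is prime and has no nonzero nil ideal. It is therefore special
or an Albert ring. In both cases it satisfies $f$, which contradicts
$u\notin M$.

Thus $u^{k}=0$ for some $k$, that is, $f^{k}$ is an identity of $J$.
It is essential, because the free associative algebra has no zero
divisors.
\end{proof}

\section{Application.}

In this section, $\A$ is one of the following algebras, and $xy$ denotes
its multiplication:
\begin{itemize}
\item an associative algebra, or a Lie algebra as in Corollary \ref{gl};
\item in characteristic not $2$, a Jordan algebra, or the Lie algebra of
skew elements of an algebra with involution.
\end{itemize}
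We have shown that $\A$ is PI as soon as it is a sum of two PI
subalgebras. In the Lie cases, the operators below are only required to
satisfy their identities for the Lie bracket.
\medskip\\
\indent
Let $R:\A\to\A$ be a Rota-Baxter operator of weight $\lambda$, that is,
$$
R(x)R(y)=R(x\times_{R}y),\qquad
x\times_{R}y:=R(x)y+xR(y)+\lambda xy .
$$
In the associative case, $\times_{R}$ is the multiplication which
twisting by $R$ induces on the second summand of the twilled algebra
$\A\oplus\A$ (\cite{U}). We put $\A_{R}:=(\A,\times_{R})$.

\begin{proposition}\label{rb}
If $\lambda\neq0$, then $\A$ is PI if and only if $\A_{R}$ is PI.
\end{proposition}
\begin{proof}
Both $R$ and $R+\lambda$ are homomorphisms $\A_{R}\to\A$. Together they
embed $\A_{R}$ in $\A\times\A$, which gives one implication. If $\A_{R}$
is PI, then their images are PI subalgebras whose sum is $\A$.
\end{proof}

Let $N:\A\to\A$ be a Nijenhuis operator, that is,
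$$
N(x)N(y)=N(x\times_{N}y),\qquad x\times_{N}y:=N(x)y+xN(y)-N(xy).
$$
It defines a pencil of algebras $\A_{t}$, $t\in\K$, with the
multiplications $x\times_{N}y+t\,xy$. In the associative case, these
pencils are the quantum bihamiltonian structures of \cite{CGM}.

\begin{proposition}\label{nij}
Either $\A$ and all the $\A_{t}$ are PI, or $\A$ is not PI and at most
one of the $\A_{t}$ is PI.
\end{proposition}
\begin{proof}
A direct computation shows that $N+t:\A_{t}\to\A$ is a homomorphism.
If $t$ is an indeterminate, then $N+t$ is injective on $\A[t]$. Hence
the generic member of the pencil satisfies every multilinear identity of
$\A$. By specialization, so does each $\A_{t}$.

If $\A_{s}$ and $\A_{t}$ are PI and $s\neq t$, then
$\A=(N+s)\A+(N+t)\A$ is a sum of two PI subalgebras. So $\A$ is PI.
\end{proof}

\begin{example}
Let $\A$ be a free associative algebra of rank two. The zero map is both
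a Rota-Baxter operator of weight zero and a Nijenhuis operator, and the
deformed multiplication is zero. So the assumption $\lambda\neq0$ is
needed in Proposition \ref{rb}, and the exceptional member in
Proposition \ref{nij} can occur.
\end{example}

\noindent
\textbf{Remark}.
For an arbitrary Lie algebra $\g=\mathfrak a+\mathfrak b$, the proofs of
Theorems \ref{assoc} and \ref{invol} break down at a definite point.
They use that the right ideal generated by one summand has a large
intersection with the total space. In the universal enveloping algebra,
$\g\cap\mathfrak aU(\g)$ is just $\mathfrak a$. We do not know how to
replace this step in general. We also do not know whether Theorem
\ref{assoc} remains true for proto-twilled algebras, in which neither
summand is assumed to be closed.

\begin{thebibliography}{99}
\bibitem{Am} S.A. Amitsur, Identities in rings with involutions,
Israel J. Math. 7 (1969), 63--68.
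\bibitem{BG} Yu. Bahturin and A. Giambruno, Identities of sums of
commutative subalgebras, Rend. Circ. Mat. Palermo (2) 43 (1994),
250--258.
\bibitem{BM} K.I. Beidar and A.V. Mikhalev, Generalized polynomial
identities and rings which are sums of two subrings, Algebra i Logika 34
(1995), 3--11.
\bibitem{Bo} L.A. Bokut', Embeddings in simple associative algebras,
Algebra i Logika 15 (1976), 117--142.
\bibitem{CGM} J.F. Cari\~nena, J. Grabowski and G. Marmo, Quantum
bi-Hamiltonian systems, Internat. J. Modern Phys. A 15 (2000),
4797--4810.
\bibitem{FK} P. Fagundes and P. Koshlukov, On sums of gr-PI algebras,
arXiv:2307.06112.
\bibitem{FGL} B. Felzenszwalb, A. Giambruno and G. Leal, On rings which
are sums of two PI-subrings: a combinatorial approach, Pacific J. Math.
209 (2003), 17--31.
\bibitem{Gr} A.N. Grishkov, On the growth of varieties of Lie algebras,
Mat. Zametki 44 (1988), 51--54.
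\bibitem{KLP} I. Kaygorodov, A. Lopatin and Yu. Popov, Identities of sum
of two PI-algebras in the case of positive characteristic,
arXiv:1411.7395.
\bibitem{Ke} O.H. Kegel, Zur Nilpotenz gewisser assoziativer Ringe,
Math. Ann. 149 (1963), 258--260.
\bibitem{Kp} M. K\c{e}pczyk, A ring which is a sum of two PI subrings is
always a PI ring, Israel J. Math. 221 (2017), 481--487.
\bibitem{KP1} M. K\c{e}pczyk and E.R. Puczy\l owski, Rings which are sums
of two subrings, J. Pure Appl. Algebra 133 (1998), 151--162.
\bibitem{KP2} M. K\c{e}pczyk and E.R. Puczy\l owski, Rings which are sums
of two subrings satisfying a polynomial identity, Comm. Algebra 29
(2001), 2059--2065.
\bibitem{Mc} K. McCrimmon, A Taste of Jordan Algebras, Springer, 2004.
\bibitem{MZ} K. McCrimmon and E. Zelmanov, The structure of strongly
prime quadratic Jordan algebras, Adv. Math. 69 (1988), 133--222.
\bibitem{Pe} V. Petrogradsky, Schreier's type formulae and two scales
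for growth of Lie algebras and groups, arXiv:2202.01939.
\bibitem{Ra} Yu.P. Razmyslov, Identities of Algebras and Their
Representations, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.
\bibitem{Re} A. Regev, Existence of identities in $A\otimes B$,
Israel J. Math. 11 (1972), 131--152.
\bibitem{U} K. Uchino, Twisting on associative algebras and Rota-Baxter
type operators, J. Noncommut. Geom. 4 (2010), 349--379.
\bibitem{Z1} E.I. Zelmanov, Prime Jordan algebras II, Sibirsk. Mat. Zh.
24 (1983), no. 1, 89--104.
\bibitem{Z2} E.I. Zelmanov, Engel Lie algebras, Sibirsk. Mat. Zh. 29
(1988), no. 5, 112--117.
\bibitem{Zu} P. Zusmanovich, A Lie algebra that can be written as a sum
of two nilpotent subalgebras is solvable, Math. Notes 50 (1991),
909--912.
\end{thebibliography}

\end{document}
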